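\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\oO}{\mathcal O}
\newcommand{\nN}{\mathcal N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dep}{depth}

\title{Singular rational curves on K3 surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

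\begin{document}
\begin{abstract}
We prove that an elliptic K3 surface over an algebraically closed field of any characteristic contains rational curves of unbounded self-intersection. The self-intersection can be made quadratic in the degree, which is the largest order allowed by the Hodge index theorem. By a second method we obtain the same conclusion for all K3 surfaces of odd Picard rank and for all K3 surfaces in characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a projective K3 surface over an algebraically closed field $k$ of characteristic $p\ge0$, and let $H$ be an ample class. For $p\neq2,3$, the main theorem of Chen--Gounelas--Liedtke \cite{CGL} states that $X$ contains rational curves of unbounded degree. They also raise the following problem.

\begin{question}
Is the self-intersection of the rational curves on $X$ always unbounded?
\end{question}

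This asks for more, since automorphisms can change the degree of a curve but not its self-intersection. Baltes \cite{Bal} gave a positive answer for complex elliptic K3 surfaces. As explained there, the cases left open over $\CC$ were the non-elliptic surfaces of Picard rank $3$ or $4$ with infinitely many automorphisms. The proof in \cite{Bal} is complex analytic. For elliptic K3 surfaces in characteristic $p>3$, Tayou \cite{Tay1} constructed rational curves of unbounded degree. The analogue of the question for curves of positive geometric genus in characteristic zero was settled by Chen--Gounelas \cite{CG}.

One can also ask how large $R^2$ can be for a rational curve $R$ of given degree. The Hodge index theorem gives $R^2\le (H.R)^2/H^2$. The curves of \cite{Bal} have bounded degree on the fibers of an elliptic fibration, which forces $R^2=O(H.R)$. We say that a sequence of curves $(R_i)$ has \emph{maximal growth} if
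\[
H.R_i\to\infty\qquad\text{and}\qquad \liminf_i \frac{R_i^2}{(H.R_i)^2}>0 .
\]
This does not depend on $H$. Our main result removes the assumption on the ground field from the theorem of Baltes and reaches the optimal order of growth.

\begin{theorem}\label{thm:main}
Let $X$ be a K3 surface over an algebraically closed field of arbitrary characteristic which admits a genus one fibration. Then $X$ contains a sequence of rational curves $R_i$ of maximal growth. In particular $R_i^2\to\infty$.
\end{theorem}

The characteristics $2$ and $3$, isotrivial fibrations, supersingular surfaces and the field $\overline{\FF}_p$ are all allowed. Moreover, the curves can be defined over a single finite extension of a field of definition of $X$, see Corollary~\ref{cor:field}.

The proof uses the Tate--Shafarevich twists $Y$ of $X$ and the multiplication maps $Y\dashrightarrow X$, as in the work of Bogomolov--Tschinkel \cite{BT}, Hassett \cite{Has} and Tayou \cite{Tay1}. The idea of creating singularities with these maps is due to Baltes. In the earlier papers torsion multisections are excluded by monodromy, and some isotrivial fibrations need special treatment. In Section~\ref{sec:height} we use heights instead. A twist of large index $d$ has a rational multisection of degree $d$ and arithmetic genus $O(d)$ which nearly avoids the singular points of the Weierstrass fibers, and such a curve has positive N\'eron--Tate height. In Section~\ref{sec:growth} we find a second elliptic fibration on a twist, and multiply first along the second fibration and then along the first. Supersingular surfaces have no twists of large index, and for them an automorphism takes the place of the second fibration.

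Section~\ref{sec:jumps} deals with surfaces that need not have a fibration. For these we even get the best constant.

\begin{theorem}\label{thm:jumps}
Let $X$ be a K3 surface over $k$. Assume one of the following:
\begin{enumerate}
\item the Picard rank of $X$ is odd;
\item $p\ge5$, $X$ is ordinary and not defined over $\overline{\FF}_p$, and $p\nmid\disc\Pic X$;
\item $p=0$.
\end{enumerate}
Then for every ample class $H$ there are rational curves $R_i\subset X$ with $H.R_i\to\infty$ and $R_i^2/(H.R_i)^2\to1/H^2$.
\end{theorem}

Here we follow the strategy of Bogomolov--Hassett--Tschinkel \cite{BHT} and Li--Liedtke \cite{LL}, who lift reducible curves from specializations of larger Picard rank. In cases (2) and (3) such specializations are supplied by Tayou \cite{Tay2}, extending \cite{MST,SSTT}. We control the class of the lift by working with a shortest new vector of the Picard lattice. This choice also lets us use uniruled specializations.

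Together the two theorems answer the question except for surfaces in positive characteristic that have Picard rank $2$ or $4$ and no genus one fibration. Apart from case (2), we prove nothing about those. Some consequences are collected in Section~\ref{sec:applications}.

\smallskip
\noindent\textbf{Notations: }K3 surfaces are projective, and $\rho$ denotes the Picard rank. A rational curve is an integral curve with normalization $\PP^1$. A genus one fibration is \emph{elliptic} if its generic fiber is smooth; it need not have a section. The class of a fiber is written $F$.

\section{Background on K3 surfaces, twists and heights}

\subsection{Rational curves}\label{sub:curves}
Our general reference is \cite{Huy}. By Riemann--Roch, a class of square at least $-2$ that is positive on some nef class is effective. The following theorem holds in every characteristic.

\begin{theorem}[Bogomolov--Mumford, see {\cite[Theorem 1.1]{LL}}]\label{thm:BM}
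Every nonzero effective divisor on a K3 surface is linearly equivalent to a sum of rational curves.
\end{theorem}

If an integral curve $R$ on a K3 surface has multiplicity $m$ at a point, possibly infinitely near, then adjunction gives
\begin{equation}\label{eq:mult}
m(m-1)\le R^2+2 .
\end{equation}

We call $X$ \emph{supersingular} if $\rho(X)=22$. In that case $p>0$ and the discriminant group of $\Pic X$ has the form $(\ZZ/p)^{2\sigma_0}$ \cite{Art}. Uniruled K3 surfaces are supersingular \cite{Shio}. Hence for $\rho(X)<22$ there are only finitely many rational curves of each degree. A K3 surface with a genus one fibration that is not elliptic is unirational, as one sees by a Frobenius base change. So is every supersingular K3 surface in characteristic $2$ \cite{RS}.

\subsection{Twists}\label{sub:twists}
For the following facts see \cite[Chapter 11]{Huy} and, in arbitrary characteristic, \cite[Chapter V]{CD}. Let $X\to\PP^1$ be an elliptic K3 surface, $K=k(\PP^1)$, and let $E/K$ be the Jacobian of the generic fiber. The minimal model $J\to\PP^1$ of $E$ is a K3 surface, and it has a singular fiber.

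Each element of the Tate--Shafarevich group $\Sha(E)$ is a torsor under $E$ whose minimal model $Y\to\PP^1$ is an elliptic K3 surface with $\rho(Y)=\rho(J)$. We call $Y$ a \emph{twist}. The surface $X$ is itself a twist, and we denote its class by $\xi$. The group $\Sha(E)$ is torsion and isomorphic to the Brauer group of $J$. So if $\rho(X)<22$, it has an element of order $\ell$ for every prime $\ell\ne p$.

Over the complete local ring $\oO_v$ of a point $v\in\PP^1$, every twist $Y$ is isomorphic to $J$, compatibly with the action of $E$. We fix such isomorphisms. The component of a singular fiber of $Y$ that corresponds to the identity component is called \emph{principal}; it has multiplicity one. The non-principal components span a negative definite root lattice $W\subset\Pic Y$, whose isometry class does not depend on $Y$.

The \emph{index} of $Y$ is the positive generator $d$ of $\{D.F : D\in\Pic Y\}$. It is divisible by the order of the class of $Y$. If $Y$ and $Y'$ have classes $\eta$ and $n\eta$ with $n\geq 1$, then $y\mapsto\oO(ny)$ defines a rational map
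\[
g_n\colon Y\dashrightarrow Y'
\]
over $\PP^1$ of degree $n^2$. It satisfies $g_n(P)-g_n(Q)=n(P-Q)$ for points of the geometric generic fiber. A line bundle $M$ with $M.F=d$ gives self-maps $g_n\colon Y\dashrightarrow Y$ for all $n\equiv1\bmod d$, namely $y\mapsto\oO(ny)\otimes M^{-(n-1)/d}$. We push and pull divisor classes along rational maps by means of a resolution.

\subsection{Local heights}\label{sub:heights}
Let $K_v$ be the fraction field of $\oO_v$. Extend its normalized valuation $v$ to $\overline K_v$ and fix an embedding $\overline K\subset\overline K_v$. The N\'eron function $\lambda_v\colon E(\overline K_v)\setminus\{0\}\to\RR$ is even and has the following properties, see \cite[Chapter VI]{Sil} and \cite[Chapter 11]{Lan}.
\begin{enumerate}
\item[(H1)] If $P$ has nonsingular reduction for an integral Weierstrass equation over $\overline K_v$ with discriminant $\Delta$, then
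\[
\lambda_v(P)=\tfrac12\max\{0,-v(x(P))\}+\tfrac1{12}v(\Delta).
\]
\item[(H2)] If $E(\overline K_v)=\overline K_v^{\,*}/q^{\ZZ}$ is a Tate curve and $z$ represents $P$, with $\tau=v(z)/v(q)\in[0,1)$, then
\[
\lambda_v(P)\ge\tfrac12\left(\tau^2-\tau+\tfrac16\right)v(q).
\]
\item[(H3)] For a finite Galois invariant family of nonzero points $P\in E(\overline K)$, the N\'eron--Tate height satisfies $\sum_P\hat h(P)=\sum_v\sum_P\lambda_v(P)$.
\end{enumerate}
Let $\Delta_v$ be the valuation of the minimal discriminant at $v$. In (H2) we have $v(q)=-v(j)\le\Delta_v$. So (H1), (H2) and semistable reduction give
\begin{equation}\label{eq:lower}
\lambda_v\ge-\Delta_v/24\qquad\text{for all }v.
\end{equation}

\section{Existence of rational multisections of positive height}\label{sec:height}

\begin{definition}
An integral multisection of a twist has \emph{positive height} if its geometric generic fiber contains two points $P,Q$ with $\hat h(P-Q)>0$.
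\end{definition}

This property is preserved by the maps $g_n$. The aim of this section is the following result, in which the fibration is arbitrary and is never changed.

\begin{theorem}\label{thm:height}
Every elliptic K3 surface $X\to\PP^1$ with $\rho(X)<22$ has a rational multisection of positive height.
\end{theorem}

For the rest of the section we assume $\rho(X)<22$. Implied constants depend only on $X\to\PP^1$. We begin by choosing the twists.

\begin{lemma}\label{lem:twist}
For every sufficiently large prime $\ell$ there are a twist $Y$, of index $d$ divisible by $\ell$, and a class $A\in\Pic Y$ such that
\begin{enumerate}
\item there are maps $g_n\colon Y\dashrightarrow X$ with $n$ arbitrarily large;
\item $A.F=d$ and $0\le A^2<2d-2$;
\item $0\le A.\Theta=O(1)$ for all non-principal components $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be the order of $\xi$ and let $\alpha\in\Sha(E)$ have order $\ell$. Let $Y$ be the twist of class $\xi+\alpha$. Its index $d$ is divisible by $\ell$, and (1) holds for all $n$ with $n\equiv1\bmod e$ and $\ell\mid n$. Choose $A$ with $A.F=d$. After subtracting an element of $W$, the orthogonal projection of $A$ to $W_\RR$ has length $O(1)$. We claim that we can arrange
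\begin{equation}\label{eq:congruence}
A^2\not\equiv-2\bmod 2d.
\end{equation}

If $W\ne0$, take a root $u\in W$. Since $(A+u)^2+(A-u)^2-2A^2=-4$, one of the classes $A$, $A\pm u$ satisfies \eqref{eq:congruence}.

If $W=0$, put $m=e+1$ and let $Y'$ be the twist of class $m(\xi+\alpha)=\xi+m\alpha$. The classes of $Y$ and $Y'$ generate the same group. So there are multiplication maps in both directions, and both surfaces have index $d$. Put $A'=g_{m*}A$; then $A'.F=d$. The class $g_m^*A'-m^2A$ is trivial on the generic fiber. All fibers are integral, so it is a multiple of $F$. Therefore
\[
A'^2=A.g_m^*A'\equiv m^2A^2\bmod d .
\]
As $d\nmid2(m^2-1)$, one of the pairs $(Y,A)$, $(Y',A')$ satisfies \eqref{eq:congruence}.

Finally we apply an element of the Weyl group of $W$ to get (3), and add a multiple of $F$ to get (2).
\end{proof}

\begin{lemma}\label{lem:small}
The surface $Y$ contains a rational curve $R$ with $R.F=d$, $R^2=O(d)$, and $R.\Theta=O(\sqrt d)$ for all non-principal components $\Theta$.
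\end{lemma}

\begin{proof}
The class $A$ is effective, hence a sum of rational curves by Theorem~\ref{thm:BM}. Since $A.F$ equals the index, exactly one summand $R$ is horizontal. A principal component is congruent to $F$ modulo $W$. So $A=R+aF+w$ with $a\ge0$ and $w\in W$. With $|w|^2=-w^2$ we get
\[
-2\le R^2=A^2-2ad-2A.w-|w|^2\le 2d+O(|w|)-|w|^2 .
\]
Thus $|w|=O(\sqrt d)$ and $R^2=O(d)$. The last claim follows from $R.\Theta=A.\Theta-w.\Theta$.
\end{proof}

Now let $v$ be a point with singular fiber. Choose a minimal equation
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\]
over $\oO_v$ whose reduction is singular at $(0,0)$. For $P\in E(\overline K_v)$ put
\[
\dep_v(P)=\max\bigl\{0,\min\{v(x(P)),v(y(P)),1\}\bigr\},\qquad \dep_v(0)=0 .
\]
This is the valuation at $P$ of the ideal $\mathfrak m$ of the singular point of the fiber in the Weierstrass model.

\begin{lemma}\label{lem:depth}
There is an $\epsilon>0$ such that $\lambda_v(P-Q)\ge\Delta_v/24$ for any two distinct points $P,Q\in E(\overline K_v)$ of depth less than $\epsilon$.
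\end{lemma}

\begin{proof}
Take $\epsilon\le1/24$. A point of depth less than $\epsilon$ has $v(x)<\epsilon$, where $v(x)=-\infty$ at the origin of $E$. Indeed, otherwise $v(y)<\epsilon\le v(x)$. As $a_3,a_4,a_6$ have valuation at least $1$, the term $y^2$ would then be the only term of minimal valuation in the equation.

Suppose that the reduction is multiplicative. The Tate equation is also minimal with singular point $(0,0)$, so it gives the same depths and we may use it. Represent a point by $z$ with $|v(z)|\le v(q)/2$. If $v(z)\ne0$, the series for $x$ gives $v(x)\ge|v(z)|$. So $P$ and $Q$ have representatives with $|v(z)|<\epsilon$. By (H2),
\[
\lambda_v(P-Q)\ge\Delta_v/12-\epsilon\ge\Delta_v/24 .
\]

Suppose that the reduction is additive. Over $\overline K_v$ we pass to an equation with good or nodal reduction and discriminant $\Delta'$. The coordinate change has integral coefficients, say $x=u^2x'+r$, and $\Delta_v=12v(u)+v(\Delta')$. Since the reduction type changes, $v(u)>0$. Then $r$ reduces to the $x$-coordinate of the cusp, so $v(r)>0$. Take also $\epsilon\le\min\{v(u),v(r)\}$. Then $P$ and $Q$ satisfy $v(x')\le-v(u)$. This inequality defines a subgroup of the formal group, so it holds for $P-Q$. Now (H1) gives
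\[
\lambda_v(P-Q)\ge v(u)/2+v(\Delta')/12\ge\Delta_v/24.\qedhere
\]
\end{proof}

To conclude we average the local heights over all differences of conjugate points, a device used by Hindry--Silverman \cite{HS}.

\begin{proof}[Proof of Theorem \ref{thm:height}]
Let $R\subset Y$ be as in Lemma~\ref{lem:small}, and let $P_1,\dots,P_s$ be the distinct points of its geometric generic fiber. Then $s$ is the separable degree of $R\to\PP^1$. Since $\ell\ne p$, we have $\ell\mid s$.

Fix $v$ with singular fiber and identify $Y$ with $J$ over $\oO_v$. A branch $\beta$ of $R$ above $v$ which has degree $e_\beta$ over $\oO_v$ accounts for $e_\beta s/d$ of the points $P_i$. Each of them has depth $\ord_\beta(\mathfrak m)/e_\beta$. Hence
\[
\frac1s\sum_i\dep_v(P_i)=\frac1d\sum_\beta\ord_\beta(\mathfrak m).
\]
We claim that $\sum_\beta\ord_\beta(\mathfrak m)=O(\sqrt d)$. If the fiber is irreducible, this sum is the multiplicity of $R$ at the singular point of the fiber, and we use \eqref{eq:mult}. Otherwise $\mathfrak m\oO_Y$ contains a fixed power of the ideal of the non-principal components, and we use $R.\Theta=O(\sqrt d)$.

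So the proportion of the $P_i$ with depth at least $\epsilon$ is $O(d^{-1/2})$. For $\ell$ large, Lemma~\ref{lem:depth} therefore applies to more than half of the pairs $i\ne j$. Together with \eqref{eq:lower} this gives $\sum_{i\ne j}\lambda_v(P_i-P_j)>0$. At points with smooth fiber we have $\lambda_v\ge0$. By (H3),
\[
\sum_{i\ne j}\hat h(P_i-P_j)>0 .
\]
Thus $R$ has positive height, and so does its image in $X$.
\end{proof}

\begin{corollary}\label{cor:fiber}
On an elliptic K3 surface $X\to\PP^1$ with $\rho(X)<22$ there are rational curves $C_i$ with $H.C_i\to\infty$ and $[C_i]/(H.C_i)\to F/(H.F)$.
\end{corollary}

\begin{proof}
Let $R$ be a rational multisection of positive height, with $\hat h(P-Q)>0$. Consider its images under the self-maps $g_n$. The points $n(P-Q)$ are pairwise distinct, and a multisection gives rise to only finitely many differences. So there are infinitely many distinct images $C_i$, and $H.C_i\to\infty$. As $C_i.F\le R.F$, every accumulation point of $[C_i]/(H.C_i)$ is a nef class orthogonal to $F$. By the Hodge index theorem it equals $F/(H.F)$.
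\end{proof}

\section{Producing curves of maximal growth}\label{sec:growth}

We now prove Theorem~\ref{thm:main}. The main point is that a multiplication map turns a suitable isotropic limit class into a class of positive square.

\begin{proposition}\label{prop:key}
Let $g_n\colon Y\dashrightarrow X$ be a multiplication map between twists. Let $C_i\subset Y$ be integral curves such that $[C_i]/t_i\to\theta$ in $\Pic(Y)_\RR$ for some real numbers $t_i\to\infty$. Assume that $\theta^2=0$ and that
\[
n\,\theta.\Theta>\theta.F
\]
for the principal component $\Theta$ of some singular fiber. Then the curves $g_n(C_i)$, $i\gg0$, have maximal growth.
\end{proposition}

\begin{proof}
The class $\theta$ is nonzero, so any given curve occurs only finitely often among the $C_i$. Hence $\theta$ is nef. We get $\theta.F\ge\theta.\Theta>0$, so $C_i$ is horizontal for large $i$. Let $\sigma\colon Z\to Y$ be a sequence of blow-ups such that $\phi=g_n\circ\sigma$ is a morphism, and denote strict transforms by a bar.

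Since $C_i^2=o(t_i^2)$, all multiplicities of $C_i$ are $o(t_i)$ by \eqref{eq:mult}. Hence $[\overline C_i]/t_i\to\sigma^*\theta$, and
\[
\phi_*[\overline C_i]/t_i\to\theta':=\phi_*\sigma^*\theta .
\]
The class $\theta'$ is nef and $\theta'.F=\theta.F$. Moreover $\phi_*\overline C_i=e_i\,g_n(C_i)$ with $1\le e_i\le n^2$. So it suffices to show that $\theta'^2>0$.

Suppose that $\theta'^2=0$. Then the nef classes $\phi^*\theta'$ and $\sigma^*\theta$ are orthogonal, hence proportional. Intersecting with a general fiber gives
\[
\phi^*\theta'=n^2\sigma^*\theta .
\]
Let $\Theta$ lie over $v$. Over $\oO_v$ the map $g_n$ has the form $z\mapsto nz+z_0$ with $z_0\in E(K_v)$, and it extends to the N\'eron model. The identity component of the special fiber of that model is $\mathbb G_m$ or $\mathbb G_a$. So $\phi$ either contracts $\overline\Theta$ or maps it with degree at most $n$ onto a component of a fiber. Therefore
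\[
n^2\,\theta.\Theta=\theta'.\phi_*\overline\Theta\le n\,\theta'.F=n\,\theta.F ,
\]
contrary to the assumption.
\end{proof}

The limit class of Corollary~\ref{cor:fiber} does not satisfy the hypothesis of the proposition. We therefore look for a second fibration.

\begin{lemma}\label{lem:second}
Assume $\rho(X)<22$ and let $Y$ be as in Lemma~\ref{lem:twist}, with $\ell$ large. Then $Y$ has a second elliptic fibration whose fiber class $F'$ satisfies $F'.\Theta>0$ for every principal component $\Theta$ of the first fibration.
\end{lemma}

\begin{proof}
Write $A^2=2a$, so that $0\le a\le d-2$, and put $B=dA-aF$. Then $B^2=0$ and $B.F=d^2$. Reflect $B$ successively in $(-2)$-curves on which it is negative. This lowers its positive degree with respect to an ample class, so we arrive at a nef class
\[
B'=w(B)=B-D,
\]
where $w$ lies in the Weyl group of $Y$ and $D$ is a sum of $(-2)$-curves. The class $B'$ is a positive integral multiple of the fiber class $F'$ of a genus one fibration \cite[Section 2.3]{Huy}. This fibration is elliptic because $\rho(Y)<22$.

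We first show that $F'\ne F$. All intersection numbers of an element of $F+d\Pic Y$ are divisible by $d$, so reflections preserve this set. If $F'=F$, we would therefore have
\[
dA-aF=c\,(F+dG)
\]
for an integer $c\ge1$ and some $G\in\Pic Y$. Intersecting with $F$ gives $d=c\,G.F$, and $d\mid G.F$ forces $c=1$. Then $(a+1)F=d(A-G)$. As $F$ is primitive, $d$ divides $a+1$, which is impossible. Thus $F'\ne F$ and $B'.F\ge d$.

Next we claim that $B.C\ge-C.F$ for every $(-2)$-curve $C$. For vertical $C$ we have $A.C\ge0$: this is Lemma~\ref{lem:twist}(3) if $C$ is not principal, and $A.C=d-O(1)$ if it is. For horizontal $C$ put $b=C.F\ge d$. The form on $F^\perp$ is negative semidefinite, so $(C/b-B/d^2)^2\le0$. This gives $B.C\ge-d^2/b\ge-b$, as claimed.

It follows that $B.B'=-B.D\le D.F\le d^2$. So the class
\[
u=\frac{B}{d^2}-\frac{B'}{B'.F}\in F^\perp
\]
satisfies $-u^2\le2/d$. Since $\Theta^2\ge-2$, the Cauchy--Schwarz inequality on $F^\perp$ gives $|u.\Theta|\le2/\sqrt d$. On the other hand $B.\Theta/d^2=1-O(1/d)$. Hence $B'.\Theta>0$.
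\end{proof}

For supersingular surfaces we use the following known result.

\begin{theorem}[Brandhorst \cite{Bra}; Shimada \cite{Shim} for $p=3$]\label{thm:salem}
A supersingular K3 surface in odd characteristic has an automorphism whose characteristic polynomial on the Picard lattice is an irreducible Salem polynomial of degree $22$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section~\ref{sub:curves}, the following three cases are exhaustive.

\smallskip\noindent\emph{Case 1: $\rho(X)<22$.} The fibration is elliptic. Take $Y$ and $F'$ as in Lemma~\ref{lem:second}. Corollary~\ref{cor:fiber}, applied to the second fibration of $Y$, gives rational curves $C_i\subset Y$ and numbers $t_i\to\infty$ with $[C_i]/t_i\to F'$. Fix a principal component $\Theta$ of the first fibration. By Lemma~\ref{lem:twist}(1) there is a map $g_n\colon Y\dashrightarrow X$ with $n\,F'.\Theta>F'.F$. By Proposition~\ref{prop:key}, the rational curves $g_n(C_i)$ have maximal growth.

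\smallskip\noindent\emph{Case 2: $X$ is supersingular and elliptic, and $p$ is odd.} Let $\gamma$ be an automorphism as in Theorem~\ref{thm:salem}. It has a simple eigenvalue $\lambda>1$, and all other eigenvalues have absolute value at most $1$. By irreducibility, no proper invariant subspace of $\Pic(X)_\RR$ contains a nonzero integral class.

Let $C$ be any rational curve. Then $\lambda^{-i}[\gamma^i(C)]$ converges to a nonzero eigenvector $\theta$, which is nef and has $\theta^2=0$. The hyperplane $\theta^\perp$ is invariant, so $\theta.\Theta>0$ for every principal component $\Theta$. Now apply Proposition~\ref{prop:key} to the curves $\gamma^i(C)$ and a self-map $g_n$ with $n$ large.

\smallskip\noindent\emph{Case 3: $X$ is unirational.} Take a sequence of blow-ups $\sigma\colon Z\to\PP^2$ and a surjective morphism $\phi\colon Z\to X$. Choose coordinates such that $(0:1:0)$ is not blown up. The rational curves $C_i=\{yz^{i-1}=x^i\}$ are smooth away from this point. So their strict transforms satisfy $[\overline C_i]/i\to L=\sigma^*\oO(1)$. The class $\theta'=\phi_*L$ is nef and nonzero, hence $\theta'^2=L.\phi^*\theta'>0$ by the Hodge index theorem. Almost all $\overline C_i$ map to curves, with degree at most $\deg\phi$. Their images have maximal growth.
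\end{proof}

\section{Lifting curves from specializations}\label{sec:jumps}

In this section we prove Theorem~\ref{thm:jumps}. It is independent of Sections~\ref{sec:height} and~\ref{sec:growth}.

\begin{definition}
A \emph{tree} on a K3 surface $X_0$ is a finite morphism $f\colon C\to X_0$ from a connected projective nodal curve of arithmetic genus zero which is birational onto its image. It is \emph{rigid} if it is an isolated point of the moduli space of stable maps. For a closed point $c\in C$ we put
\[
\delta(f,c)=\dim\operatorname{coker}\bigl(\widehat\oO_{X_0,f(c)}\to\widehat\oO_{C,c}\bigr).
\]
\end{definition}

At a smooth point of $C$ this is the $\delta$-invariant of the corresponding branch of $f(C)$. At a node joining two branches $\beta,\beta'$ it equals $\delta(\beta)+\delta(\beta')+\beta.\beta'-1$.

The first lemma is a form of the lifting results of \cite{BHT,LL,CGL}. We prove it by the semiregularity argument for divisors, cf.\ \cite{Blo}, because we need it without any condition on the special fiber or on the divisibility of the class.

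\begin{lemma}\label{lem:lift}
Let $V$ be a complete discrete valuation ring with algebraically closed residue field, and let $\mathcal X\to\Spec V$ be a smooth projective family of K3 surfaces. Let $f\colon C\to X_0$ be a rigid tree on the special fiber, with image $D$. If $\oO(D)$ extends to $\mathcal X$, then $f$ lifts to a stable map over a finite extension of $V$.
\end{lemma}

\begin{proof}
Deformations of $f$ are governed by its normal sheaf $\nN$, see \cite[Section 4]{BHT}. Across a small extension of Artinian $V$-algebras, liftings exist locally, have no automorphisms, and form a torsor under $\nN$. So the tangent space is $H^0(\nN)$ and the obstructions lie in $H^1(\nN)$. Also $\chi(\nN)=\chi(f^*T_{X_0})-3=-1$.

For a deformation of $f$ over an open subset of $X_0$, the direct image of the structure sheaf is locally the cokernel of an injective square matrix. Its determinant defines a deformation of the divisor $D$. This construction maps the torsor of liftings of $f$ to the torsor of liftings of $D$, compatibly with a linear map of sheaves $f_*\nN\to\oO_D(D)$. The latter is an isomorphism outside a finite set. Since $H^2(\oO(D))=0$, both maps in
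\[
H^1(\nN)\to H^1(\oO_D(D))\to H^2(\oO_{X_0})
\]
are surjective.

The composite sends the obstruction to lifting the map to the obstruction to lifting the line bundle of the associated divisor. As $H^1(\oO_{X_0})=0$, that line bundle is the restriction of the given one on $\mathcal X$, so it lifts. Hence all obstructions lie in a subspace of dimension $h^1(\nN)-1=h^0(\nN)=:r$. The deformation ring of $f$ is therefore a quotient of $V[[u_1,\dots,u_r]]$ by $r$ equations, and has dimension at least one. By rigidity it is finite over $V$. So it has a point with values in a finite extension of $V$. The resulting formal family is algebraic by Grothendieck's existence theorem.
\end{proof}

The second lemma is a variant of the rigidity criterion of Ito--Ito--Liedtke \cite{IIL}. Like theirs, it rests on the genus change of regular curves over imperfect fields.

\begin{lemma}\label{lem:rigid}
A tree $f\colon C\to X_0$ is rigid if $X_0$ is not uniruled, or if $X_0$ has characteristic $p$ and $4\delta(f,c)<p$ for all $c\in C$.
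\end{lemma}

\begin{proof}
Suppose that $f$ is not rigid. Nearby stable maps are trees, and only finitely many trees have a given image. So $f$ has a deformation over a power series ring $V$ in one variable in which a component $R$ of the geometric generic image is not constant. In particular $X_0$ is uniruled, and $p>0$.

Put $\delta=\max_c\delta(f,c)$. Then every branch of $R$ has $\delta$-invariant at most $\delta$. To see this, extend $V$ so that the branch is given by a section of the total space $\mathcal C$ through some $c\in C$. The cokernel of $V[[x,y]]\to\widehat\oO_{\mathcal C,c}$ is generated by $\delta(f,c)$ elements over $V$. Its generic fiber surjects onto the cokernel that defines the $\delta$-invariant of the branch.

Let $L$ be the function field of the curve traced out by $R$ in its linear system, and let $R_L$ be the generic member. The derivative of the equation of $R_L$ along this curve is not proportional to the equation. So the total space of the family dominates $X_0$ separably. It therefore carries a nonzero regular $2$-form on a smooth projective model, and is not ruled. Hence the normalization $\widetilde R$ of $R_L$ is regular but not smooth over $L$.

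A non-smooth point of $\widetilde R$ has inseparable residue field. So at a point above it, the Jacobian subscheme of $\widetilde R_{\overline L}$ has length at least $p$. This point is a plane curve singularity $G(x,y)=0$. It is unibranch, because regularity is preserved by separable extensions and purely inseparable extensions are universal homeomorphisms. It dominates a branch of $R$, so its $\delta$-invariant $\delta'$ is at most $\delta$.

Let $z$ be a parameter on its normalization. The local ring contains $z^{2\delta'}$ and $z^{2\delta'+1}$, and one of these has nonzero differential. So $\ord_z dx\le2\delta'$, after possibly exchanging $x$ and $y$. The conductor formula now gives
\[
p\le\ord_z G_y=2\delta'+\ord_z dx\le4\delta.\qedhere
\]
\end{proof}

From now on $X$ is as in Theorem~\ref{thm:jumps}, and $\Lambda=\Pic X$. Choose a model $\mathcal X\to S$ of $X$, where $S$ is the spectrum of a finitely generated subring of $k$, such that all classes of $\Lambda$ are defined over $S$ and $H$ is relatively ample. Then $\Lambda$ embeds in the Picard lattice of every geometric fiber.

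\begin{lemma}\label{lem:dense}
The closed points of $S$ whose geometric fiber has Picard rank greater than $\rho(X)$ are dense. If $p>0$, then after shrinking $S$ no fiber is uniruled.
\end{lemma}

\begin{proof}
We use two consequences of the Tate conjecture for K3 surfaces \cite{MP,KM}, see \cite[Chapter 17]{Huy}: the Picard rank over $\overline\FF_p$ is even, and $\rho<22$ is equivalent to the formal Brauer group having finite height. The first settles case (1). In cases (1) and (2) we have $\rho(X)<22$, and finiteness of that height is an open condition. This gives the last claim.

Let $U\subset S$ be open and nonempty. In case (3), choose a point of $U$ over a number field. By \cite[Theorem 1.1]{Tay2}, the geometric Picard rank of a K3 surface over a number field jumps at infinitely many primes. Almost all of these primes give points of $U$.

In case (2), choose a smooth curve over $\overline\FF_p$ mapping to $U$ on which the family is ordinary and not isotrivial. If its generic geometric Picard rank exceeds $\rho(X)$, we are done. Otherwise its generic Picard lattice has discriminant prime to $p$. For such a family with $p\geq5$, the Picard rank jumps at infinitely many points by \cite[Theorem 1.3]{Tay2}.
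\end{proof}

Let $X_0$ be a geometric fiber as in Lemma~\ref{lem:dense} and put $N=\Pic X_0$. Write classes of $N$ as $a+w$ with $a\in\Lambda_\QQ$ and $w\in\Lambda_\QQ^\perp$. The projections $w$ form a nonzero negative definite lattice $N'$. Let $w_0$ be a shortest nonzero vector of $N'$ and define $t>0$ by
\[
-w_0^2=t^2H^2 .
\]
Below, implied constants do not depend on $X_0$.

\begin{lemma}\label{lem:pair}
By shrinking $S$ we can force $t$ to be arbitrarily large. Moreover $X_0$ then contains rational curves $A^+$ and $A^-$ of classes $a^\pm\pm w_0$ such that
\[
[A^+]+[A^-]\in\Lambda,\qquad a^\pm=tH+O(\sqrt t),\qquad (A^\pm)^2=O(t).
\]
\end{lemma}

\begin{proof}
Consider a coset of $\Lambda$ in $N$ with projection $w$, and write $-w^2=\tau^2H^2$ with $\tau\ge0$. The positive cone of $\Lambda_\RR$ contains a bounded fundamental domain for $\Lambda$. So the coset contains a class $\tau H+b+w$ with $b$ bounded and in the positive cone. This class has positive square. Hence
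\begin{equation}\label{eq:coset}
\text{the coset contains an effective class of degree }\tau H^2+O(1).
\end{equation}

The curves of degree at most $M$ in the fibers of $\mathcal X$ are parametrized by a scheme of finite type over $S$. After shrinking $S$, all its irreducible components dominate $S$. Then all these curves have classes in $\Lambda$. For $M$ large, \eqref{eq:coset} shows that $\tau$ is large for every nontrivial coset. In particular $t$ is large, and a class of $N$ lies in $\Lambda$ if and only if its projection to $N'$ is zero.

Let $a+w$ be the class of an integral curve, with $w\ne0$. Then $a^2\ge t^2H^2-2$, so the Hodge index theorem gives $H.a\ge tH^2-O(1)$. Apply \eqref{eq:coset} to $\pm w_0$ and write the resulting class as a sum of rational curves. For degree reasons exactly one summand $A^\pm$ lies outside $\Lambda$. Its class is
\[
t'H+b'\pm w_0\qquad\text{with } t'=t+O(1),\quad b'\in\Lambda_\QQ,\quad H.b'=0 .
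\]
Now $-2\le(A^\pm)^2=(t'^2-t^2)H^2+b'^2$ and $b'^2\le0$. It follows that $(A^\pm)^2=O(t)$ and $-b'^2=O(t)$.
\end{proof}

\begin{proposition}\label{prop:chain}
For a suitable model and $t$ large, there is a rigid tree on $X_0$ which is a chain with ends $A^+$ and $A^-$, and whose other components have classes in $\Lambda$ and total degree $O(1)$.
\end{proposition}

\begin{proof}
We have $A^+.A^-=a^+.a^-+t^2H^2>0$. If $X_0$ is not uniruled, we glue the normalizations of $A^+$ and $A^-$ over a common point and apply Lemma~\ref{lem:rigid}.

Suppose that $X_0$ is uniruled. By Lemma~\ref{lem:dense} we may assume that $k$ has characteristic zero. For the rest of the proof, $p$ denotes the characteristic of $X_0$; by shrinking $S$ we make it as large as we wish. The lattice $N$ has rank $22$ and discriminant group $(\ZZ/p)^{2\sigma_0}$. Since $p\nmid\disc\Lambda$, we have $2\sigma_0\le r:=22-\rho(X)$. The lattice $N'$ has rank $r$ and discriminant $\pm p^{2\sigma_0}/\disc\Lambda$. Minkowski's theorem gives
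\[
t^2=O(p^{2\sigma_0/r}).
\]

If $\rho(X)=1$, then $2\sigma_0\le20$ and $r=21$, so $t^2=o(p)$. We glue $A^+$ and $A^-$ as before. All invariants $\delta(f,c)$ are $O(t^2)$, and Lemma~\ref{lem:rigid} applies.

Let $\rho(X)\ge2$. Then $t=O(\sqrt p)$, and it suffices to find a chain with $\delta(f,c)=O(t)$ for all $c$. Theorem~\ref{thm:BM}, applied to two non-proportional ample classes, gives distinct rational curves $T^+,T^-\subset X$ with a common point $Q$. Fix a sequence of blow-ups over $Q$ that separates $T^+$ from $T^-$ above $Q$. We choose the model so that all these data spread out and keep their properties in every fiber.

On $X_0$ we have $A^\pm.T^\pm=t\,H.T^\pm+O(\sqrt t)$, while all multiplicities of $A^\pm$ are $O(\sqrt t)$ by \eqref{eq:mult}. So the strict transforms of $A^\pm$ and $T^\pm$ still meet. Let $\beta^\pm$ be a branch of $A^\pm$ whose strict transform meets that of $T^\pm$. Form the chain
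\[
A^+,\ T^+,\ T^-,\ A^-
\]
from the normalizations, attaching $A^\pm$ along $\beta^\pm$ and joining $T^+$ to $T^-$ over $Q$. If $\beta^+$ is centered at $Q$, we omit $T^+$ and glue its two neighbors over $Q$. We do the same for $\beta^-$ and $T^-$. In this way the two nodes on each inner component are distinct.

The bound $\delta(f,c)=O(t)$ follows from Lemma~\ref{lem:pair} at smooth points and at nodes lying on $T^\pm$. If both $T^+$ and $T^-$ are omitted, then $\beta^+$ and $\beta^-$ are separated by our fixed sequence of blow-ups. Their multiplicities are $O(\sqrt t)$, so Noether's formula gives $\beta^+.\beta^-=O(t)$. Thus the bound holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jumps}]
Choose a complete discrete valuation ring $V$ with algebraically closed residue field and a dominant map $\Spec V\to S$ centered at the chosen closed point. We may take its special fiber as $X_0$. The chain of Proposition~\ref{prop:chain} has class in $\Lambda$, so it lifts by Lemma~\ref{lem:lift}.

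Each component of the geometric generic fiber of the lift specializes to a connected subchain with class in $\Lambda$. Such a subchain cannot contain $A^+$ without containing $A^-$. Hence the generic fiber is irreducible. It is birational onto its image, because the image cycle has a reduced specialization. The existence of a rational curve in a given class is unaffected by extensions of algebraically closed fields. So $X$ contains a rational curve of class $2tH+O(\sqrt t)$. Since $t$ can be arbitrarily large, the theorem follows.
\end{proof}

\section{Applications}\label{sec:applications}

\begin{corollary}
A K3 surface contains rational curves of maximal growth if its Picard rank is different from $2$ and $4$, or if the ground field has characteristic zero.
\end{corollary}

\begin{proof}
An indefinite lattice of rank at least $5$ represents zero. So a K3 surface with $\rho\ge5$ has a genus one fibration and Theorem~\ref{thm:main} applies. The other cases are covered by Theorem~\ref{thm:jumps}.
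\end{proof}

The curves of Theorem~\ref{thm:main} come from a finite amount of data. This has an arithmetic consequence, which applies for example to finite fields and to number fields.

\begin{corollary}\label{cor:field}
Let $X$ be a K3 surface over a field $k_0$ which has a genus one fibration over $\overline{k_0}$. Then there are a finite extension $k_1/k_0$ and a sequence of rational curves of maximal growth, all of which are defined over $k_1$.
\end{corollary}

\begin{proof}
We go through the proof of Theorem~\ref{thm:main}. In Case~1 the curves are determined by $Y$, its second fibration, one rational multisection, one line bundle defining the self-maps of that fibration, and one map $Y\dashrightarrow X$. In Case~2 they are determined by $C$, $\gamma$ and one map $g_n$. In Case~3 they are determined by one map $\PP^2\dashrightarrow X$. These data are defined over a finite extension of $k_0$.
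\end{proof}

\begin{corollary}
Every Enriques surface over an algebraically closed field of characteristic different from $2$ contains rational curves of maximal growth.
\end{corollary}

\begin{proof}
Let $\pi$ be the K3 double cover and $\iota$ its involution. The cover has Picard rank at least $10$, so it contains rational curves $R_i$ of maximal growth. For large $i$ they are nef, hence $(\pi_*R_i)^2=R_i.(R_i+\iota R_i)\ge R_i^2$. Since $\pi$ is finite of degree two, the curves $\pi(R_i)$ have maximal growth as well.
\end{proof}

\end{document}
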